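\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MacP}{MacP}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}
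\title{Additive matroids and the classification of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matroid bundles were introduced as a combinatorial substitute for real vector bundles, and Stamps asked whether complex vector bundles admit one too. We classify real, complex and quaternionic vector bundles of every rank by bundles of \emph{additive matroids}. These are oriented matroids on the integer vectors of norm at most $h$ whose covectors respect the relations $a+b=c$; no realizability is assumed. Once $h$ exceeds a polynomial in the rank, the Grassmannian is a homotopy retract of the finite poset of additive matroids. Restriction from a larger height factors through the Grassmannian, so the bundles which can be refined are exactly the vector bundles. We also give an explicit criterion, independent of the number of elements, for an ordinary matroid bundle to come from a vector bundle.
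\end{abstract}

\section{Introduction}

The Topological Representation Theorem of Folkman and Lawrence \cite{FL} attaches a sphere to every oriented matroid, so a family of oriented matroids related by weak maps looks much like a vector bundle. Gelfand and MacPherson \cite{GM} used such families to compute Pontryagin classes. This led to the conjecture \cite{Mac} that the poset $\MacP(k,n)$ of rank $k$ oriented matroids on $n$ elements has the homotopy type of the real Grassmannian. Mn\"ev and Ziegler \cite{MZ} stated the same conjecture for the rank $k$ strong map images of any realizable oriented matroid. That version holds for $k\le 2$ by work of Babson \cite{Babson} and fails in general by work of Liu \cite{Liu}; see Dobbins \cite{Dobbins} for related results in rank three. For arbitrary $k$, Anderson and Davis \cite{AD02} showed that these posets carry the mod $2$ cohomology of the Grassmannian, and that a matroid bundle remembers the spherical fibration of the vector bundle it comes from.

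Less is known over $\C$. In his work on topological representations of weak maps, Stamps \cite[Section 5.3]{Stamps} asked whether complex vector bundles can be combinatorialized. There are several notions of complex matroid \cite{Ziegler,ADel,AD19}, and Alvarez and Geoghegan \cite{AG} ask whether one of them models the complex Grassmannian. Biss announced combinatorial models in both the real and the complex case, but the proofs were withdrawn; see \cite{Biss,Mnev07}.

In this paper we give a combinatorialization, over $\R$, $\C$ and $\Hq$ and in every rank, which loses no information. The idea is to let an oriented matroid record, along with its elements, their formal sums of at most $h$ terms. The resulting \emph{additive matroids of height $h$} and real rank $k$ form a finite poset $\Gamma_h$, which receives a map from the Grassmannian. Over $\R$, the poset $\Gamma_1$ is $\MacP(k,n)$. We show that the Grassmannian is a homotopy retract of $\Gamma_h$ as soon as $h\ge(20k)^9$, whatever the number of elements (Theorem \ref{retract}). Thus non-isomorphic vector bundles have non-isomorphic matroid bundles, without stabilization, and all characteristic classes survive. We then show that the restriction $\Gamma_{h'}\to\Gamma_h$ factors through the Grassmannian, up to homotopy, when $h'$ is large (Theorem \ref{factor}). Together these identify vector bundles with the matroid bundles that can be refined (Corollary \ref{classify}), and they give a homotopy equivalence in the limit (Corollary \ref{limit}). Finally, an ordinary matroid bundle over a $d$-dimensional complex comes from a vector bundle if and only if it has an additive refinement whose height has $O(k^2(d+\log 2k))$ digits (Theorem \ref{criterion}).

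We do not settle MacPherson's conjecture itself, which concerns height one, nor its analog for phased matroids. Our objects record more than the signs of coordinates. At a single finite height we prove a retraction, not an equivalence.

Our approach is as follows. An additive matroid need not be realizable, and we do not even assume that its covectors are sign vectors of real points. Still, each covector determines a point up to a small error. By an induction on contractions we find a basis in which these points have bounded coordinates, and circuit--cocircuit orthogonality then forces all of them to lie near one linear subspace. The Topological Representation Theorem and the Borsuk--Ulam theorem show that they also fill out this subspace. Hence the subspaces attached to a chain of weak maps are close enough to be averaged.

Several ingredients are borrowed. Our additivity axiom is modeled on de Finetti's axiom for comparative probability \cite{KPS}. Bases of maximal volume and the correction of an almost idempotent operator are classical tools, and Scoccola and Perea \cite{SP} recover vector bundles from approximate cocycles in a similar spirit. The passage to a limit over all linear forms is analogous to the inverse limits of real tropicalizations in \cite{JSY}.

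Throughout, $\|x\|$ is the $\ell^\infty$ norm of a real vector, $\|P\|$ is the corresponding operator norm, and $|a|$ is the $\ell^1$ norm of an integer vector. A \emph{projection} is any idempotent linear map.

Section 2 collects the facts we need about oriented matroids and posets. In Section 3 we define additive matroids and construct their linear models. Section 4 contains the main theorems, and Section 5 lists some open problems.

\section{Background}

\subsection{Oriented Matroids}

Our reference is \cite{BLSWZ}. We describe an oriented matroid $M$ on a finite set by its covectors. Sign vectors are ordered coordinatewise by $0<+$ and $0<-$. When we write $X(e)\ge0$ or take a maximum of signs, we regard the signs as the numbers $1,0,-1$.

\begin{definition}
For oriented matroids on the same set, $M\le M'$ means that every covector of $M$ is below some covector of $M'$. One then says that there is a \emph{weak map} from $M'$ to $M$.
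\end{definition}

This order is preserved by restriction to a subset, and turning elements into loops moves an oriented matroid down in it.

\begin{theorem}[\cite{FL}; \cite{BLSWZ}, Chapters 4 and 5]\label{trt}
The order complex of the nonzero covectors of a rank $k$ oriented matroid is a $(k-1)$-sphere. It is the barycentric subdivision of the cell complex cut out by a representing arrangement of pseudospheres.
\end{theorem}

If $B$ is a basis of $M$ and $b\in B$, the \emph{fundamental cocircuit} $D_b$ is the unique covector which is positive on $b$ and zero on the rest of $B$.

\begin{lemma}\label{sign}
Let $f$ be an element and $X$ a covector of $M$. If $X(b)D_b(f)\ge0$ for all $b\in B$, then $X(f)\ge0$.
\end{lemma}

\begin{proof}
This is clear if $f\in B$. Otherwise let $C$ be the signed circuit supported in $B\cup\{f\}$ with $C(f)=-$. Orthogonality with $D_b$ gives $C(b)=D_b(f)$. If $X(f)=-$, then all products $X(e)C(e)$ are nonnegative and one is positive, contrary to orthogonality.
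\end{proof}

\subsection{Posets and Matroid Bundles}

We give a poset $\mathcal P$ the topology whose open sets are the upper sets, and we write $\Delta(\mathcal P)$ for its order complex. For $\xi\in\Delta(\mathcal P)$, let $\tp(\xi)$ be the largest vertex of the open simplex containing $\xi$.

\begin{theorem}[\cite{McCord}]\label{mccord}
The map $\tp:\Delta(\mathcal P)\to\mathcal P$ is a weak homotopy equivalence.
\end{theorem}

\begin{remark}\label{order}
Continuous maps $f,g:Z\to\mathcal P$ with $f\le g$ pointwise are homotopic. A homotopy is given by $f$ at time $0$ and by $g$ at all later times.
\end{remark}

Let $\mathcal P$ be a poset of oriented matroids under weak maps. A \emph{matroid bundle} over a regular cell complex $Z$, with fibers in $\mathcal P$, is an order-preserving map from the cells of a subdivision of $Z$ to $\mathcal P$. Two bundles are \emph{isomorphic} if they are the ends of a bundle over $Z\times[0,1]$. As in \cite[Section 2.1]{AD02}, the isomorphism classes are the homotopy classes $[Z,\Delta(\mathcal P)]$.

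\section{Additive Matroids}

Let $\K$ be $\R$, $\C$ or $\Hq$, and let $\Gr(r,\K^n)$ be the Grassmannian of $r$-dimensional subspaces of $\K^n$. Put
$$k=r\dim_\R\K,\qquad \nu=n\dim_\R\K,$$
and identify $\K^n$ with $\R^\nu$. Let $G$ be the group generated by $-1$ and the standard imaginary units of $\K$. It acts on $\R^\nu$ by signed permutations, and the $G$-invariant real subspaces are exactly the $\K$-subspaces. Let $e_1,\dots,e_\nu$ be the unit vectors, and let $E_h=\{a\in\Z^\nu:|a|\le h\}$.

\begin{definition}
A sign vector $X:E_h\to\{+,0,-\}$ is \emph{additive} if $X(-a)=-X(a)$ for all $a$, and
$$X(a+b)=\max\{X(a),X(b)\}$$
whenever $a,b,a+b\in E_h$ and $X(a),X(b)\ge0$. An \emph{additive matroid of height $h$} is an oriented matroid on $E_h$ all of whose covectors are additive. We write $\Gamma_h=\Gamma_h(r,\K^n)$ for the poset of rank $k$ additive matroids of height $h$ whose set of covectors is $G$-invariant.
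\end{definition}

By induction, an additive sign vector satisfies
\begin{equation}\label{sum}
X(a_1+\dots+a_t)=\max_iX(a_i)\quad\text{if all }X(a_i)\ge0\text{ and }\textstyle\sum_i|a_i|\le h,
\end{equation}
and likewise with all signs reversed. In particular, under the same bound on the norms, summands of sign zero may be dropped. A nonzero additive sign vector is therefore nonzero on some $e_j$. It follows that restriction from $E_{h'}$ to $E_h$ preserves the rank, so it gives an order-preserving map $\pi:\Gamma_{h'}\to\Gamma_h$ for $h'\ge h$. Composing covectors with the coordinate projection gives an embedding $\Gamma_h(r,\K^n)\subseteq\Gamma_h(r,\K^{n+1})$, and we write $\Gamma_h(r,\K^\infty)$ for the union.

A subspace $V\in\Gr(r,\K^n)$ defines an element $\mu_h(V)\in\Gamma_h$, whose covectors are the maps $a\mapsto\sign\ip av$ with $v\in V$. The map $\mu_h$ is continuous, since $\mu_h(W)\ge\mu_h(V)$ for $W$ near $V$. By Theorem \ref{mccord} it lifts, uniquely up to homotopy, to
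$$\tilde\mu_h:\Gr(r,\K^n)\to\Delta(\Gamma_h).$$
For finite $n$, the Grassmannian has a triangulation with $\mu_h$ constant on each open simplex \cite{Hironaka}. Following \cite{AD02}, we then take $\tilde\mu_h$ to be the simplicial map on the barycentric subdivision which agrees with $\mu_h$ on vertices. It satisfies $\tp\circ\tilde\mu_h=\mu_h$.

\begin{example}
An additive sign vector of height one is an arbitrary choice of signs for $e_1,\dots,e_\nu$, so $\Gamma_1(k,\R^n)=\MacP(k,n)$. At height two in $\R^2$, the nonzero additive sign vectors are those of the eight rays and eight sectors cut out by $x_1$, $x_2$ and $x_1\pm x_2$. Thus $\Delta(\Gamma_2(1,\R^2))$ is a circle with eight vertices.
\end{example}

For the rest of this section and in Section \ref{sec:retract}, we assume that
$$h\ge(20k)^9,\qquad m=\lfloor h^{1/3}\rfloor\ge 8000k^3,$$
and that $n$ is finite unless stated otherwise. We call an integer vector $a$ \emph{short} if $|a|\le m^2/4$. In every use of \eqref{sum} below, the summands have total norm at most $m^3$.

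\subsection{From Covectors to Points}

\begin{lemma}\label{points}
Let $X$ be a nonzero additive sign vector.
\begin{enumerate}
\item There is a signed unit vector $u$ with $X(u)=+$ and $X(u\pm e_j)\ge0$ for all $j$.
\item There is a point $x_X\in\R^\nu$ of norm one such that $X(a)=+$ for every short $a$ with $\ip a{x_X}>|a|/m$. Its $j$th coordinate is zero or has sign $X(e_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u_j\in\{\pm e_j\}$ with $X(u_j)\ge0$. By \eqref{sum}, the relation $X(u_i-u_j)\ge0$ is a total preorder on the $u_j$. Let $u$ be a largest element. Then $X(u\pm e_j)\ge0$ for all $j$. If $X(u)$ were zero, then every $X(e_j)$ would be zero, and so would $X$. This proves (1).

Let $p_j$ be the largest integer $p\in[-m,m]$ with $X(me_j-pu)\ge0$; the value $p=-m$ qualifies by (1). Put $x=(p_j/m)_j$. Then $\ip ux=1$, so $\|x\|=1$. Also $p_j\ge0$ if $X(e_j)\ge0$, and $p_j\le0$ if $X(e_j)\le0$. Both $me_j-(p_j-1)u$ and $(p_j+1)u-me_j$ have sign $+$; for the second vector when $p_j=m$, use (1). In other words, for every signed unit vector $v$, the vector
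$$w_v=mv-(m\ip vx-1)u$$
has sign $+$, and $|w_v|\le2m+1$. Now let $a$ be short with $\ip ax>|a|/m$, and write $a=v_1+\dots+v_t$ with $t=|a|$. Then
$$ma=w_{v_1}+\dots+w_{v_t}+(m\ip ax-t)u.$$
The last coefficient is a positive integer, and the total norm is at most $t(3m+1)\le m^3$. So $X(ma)=+$ by \eqref{sum}, and hence $X(a)=+$.
\end{proof}

We fix these points once and for all, with $x_{-X}=-x_X$.

\begin{definition}
A point $x\in\R^\nu$ \emph{fits} $X$ if $X(a)=+$ for every short $a$ with $\ip ax>\frac2m|a|\,\|x\|$. For an additive matroid $M$, let $C(M)$ be the set of points which fit some covector of $M$.
\end{definition}

The set $C(M)$ is closed under multiplication by real scalars, and it contains $x_X$ for each nonzero covector $X$. If $M\le M'$ then $C(M)\subseteq C(M')$. Every subspace $V$ lies in $C(\mu_h(V))$. Applying the definition to $-f$, we see that
\begin{equation}\label{fit}
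\ip fx\ge-\tfrac2m|f|\,\|x\|\quad\text{if $x$ fits $X$, $f$ is short and $X(f)\ge0$.}
\end{equation}

\begin{lemma}\label{chain}
Let $X_0<\dots<X_t$ be nonzero additive sign vectors. Every convex combination $x$ of the points $x_{X_i}$ is nonzero and fits $X_t$.
\end{lemma}

\begin{proof}
Write $x_i=x_{X_i}$. If $a$ is short and $\ip a{x_i}>|a|/m$ for some $i$, then $X_t(a)=+$. Choose signed unit vectors $u_i$ with $\ip{u_i}{x_i}=1$. We claim that $\ip{u_0}{x_i}\ge1/2$ for every $i$. If not, then $a=3u_i-4u_0$ satisfies $\ip a{x_i}>1$ and $\ip{-a}{x_0}\ge1$. Since $1>7/m$, this gives $X_t(a)=X_t(-a)=+$, which is absurd. Hence $\|x\|\ge1/2$. So $\ip ax>\frac2m|a|\,\|x\|$ implies $\ip a{x_i}>|a|/m$ for some $i$.
\end{proof}

By Lemma \ref{chain}, linear interpolation of $X\mapsto x_X$ defines an odd map $g_M$ from the sphere of Theorem \ref{trt} to $C(M)\setminus\{0\}$.

\begin{lemma}\label{onto}
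Let $M$ have rank $k$, and let $P$ be a linear map of rank $k$ which kills no nonzero point of $C(M)$. Then $P(C(M))=\im P$.
\end{lemma}

\begin{proof}
If $y\in\im P$ is not in $P(C(M))$, then neither is any nonzero multiple of $y$. So $P\circ g_M$ induces an odd map from a $(k-1)$-sphere with a free simplicial involution to the nonzero vectors of $(\im P)/\R y\cong\R^{k-1}$. This contradicts the Borsuk--Ulam theorem \cite[Section 5.3]{Matousek}.
\end{proof}

\subsection{Linear Models}

In this subsection the group $G$ plays no role, and $M$ is any additive matroid of rank $k$. We call $B\subseteq[\nu]$ a basis if $\{e_b:b\in B\}$ is a basis of $M$.

\begin{definition}
A basis $B$ is \emph{$\Lambda$-bounded} if $D_b(\Lambda e_b\pm e_j)\ge0$ for all $b\in B$ and $j\in[\nu]$.
\end{definition}

\begin{lemma}\label{linear}
Let $B$ be a $\Lambda$-bounded basis, where $\Lambda$ is an integer with $1\le\Lambda\le3k$. Then there is a rank $k$ projection $P$, with $Px$ depending only on $x_B=(x_b)_{b\in B}$, such that
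$$\|P\|\le k\Lambda\qquad\text{and}\qquad\|Px-x\|\le\frac{7k\Lambda}m\|x\|\quad\text{for all }x\in C(M).$$
\end{lemma}

\begin{proof}
Let $p_{jb}$ be the largest integer $p\in[-m\Lambda,m\Lambda]$ with $D_b(me_j-pe_b)\ge0$. As in Lemma \ref{points}, boundedness shows that $p_{jb}$ exists and that $D_b((p_{jb}+1)e_b-me_j)=+$. Define $(Px)_j=\frac1m\sum_bp_{jb}x_b$. For $j\in B$ we have $p_{jb}=m\delta_{jb}$. Hence $P$ is a projection of rank $k$, and $\|P\|\le k\Lambda$.

Let $x$ fit a covector $X$, and fix $j$. Put $q_b=p_{jb}+1$ if $X(e_b)=+$, and $q_b=p_{jb}$ otherwise. The vector $f=\sum_bq_be_b-me_j$ has $|f|\le3k\Lambda m\le 9k^2m$, so it is short. Dropping the summands on which $D_b$ vanishes gives $D_b(f)=D_b(q_be_b-me_j)$. Therefore $X(e_b)D_b(f)\ge0$ for all $b$, and $X(f)\ge0$ by Lemma \ref{sign}. By \eqref{fit},
$$mx_j\le\sum_bq_bx_b+6k\Lambda\|x\|\le m(Px)_j+7k\Lambda\|x\|.$$
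The same inequality for $-x$ completes the proof.
\end{proof}

In a realizable oriented matroid, a basis of maximal volume is $1$-bounded. Here there is no volume to maximize until a linear model has been found. We resolve this circularity one rank at a time.

\begin{proposition}\label{basis}
Every additive matroid $M$ of rank $k$ has a $3$-bounded basis.
\end{proposition}

\begin{proof}
We induct on $k$ with $h$ fixed. The case $k=0$ is vacuous. Let $Y$ be a nonzero covector. By Lemma \ref{points}(1), after replacing $Y$ by $-Y$ if necessary, there is an index $c$ with $Y(e_c)=+$ and $Y(e_c\pm e_j)\ge0$ for all $j$. The covectors of $M$ which vanish on $e_c$ form an additive matroid of rank $k-1$. Let $B'$ be a $3$-bounded basis of it. Then $B=B'\cup\{c\}$ is a basis of $M$, with the same fundamental cocircuits $D_b$ for $b\in B'$.

We claim that $B$ is $3k$-bounded. Only $D_c$ needs to be checked. Suppose that $D_c(v-3ke_c)=+$ for some signed unit vector $v$. For $b\in B'$ choose $s_b\in\{\pm1\}$ with $s_bY(e_b)\ge0$, and put
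$$f=v-3ke_c+3\sum_{b\in B'}s_be_b.$$
Then $D_c(f)=+$, and $s_bD_b(f)=D_b(3e_b+s_bv)\ge0$ for $b\in B'$. So $Y(f)\ge0$ by Lemma \ref{sign}. On the other hand,
$$-f=(e_c-v)+3\sum_{b\in B'}(e_c-s_be_b)+2e_c,$$
which gives $Y(-f)=+$ by \eqref{sum}. This contradiction proves the claim.

Lemma \ref{linear} now gives a rank $k$ projection $P$ with $\|Px-x\|\le\delta\|x\|$ on $C(M)$, where $\delta=21k^2/m\le1/(2k+2)$. Choose a $k$-set $B^*\subseteq[\nu]$ on which a Pl\"ucker coordinate of $\im P$ has maximal absolute value. By Cramer's rule, $\|y\|\le\sum_{b\in B^*}|y_b|$ for $y\in\im P$. For $x\in C(M)$ this yields $\|x\|\le\sum_{b\in B^*}|x_b|+(k+1)\delta\|x\|$, and so
$$\|x\|\le2\sum_{b\in B^*}|x_b|.$$
Apply this inequality to the points $x_X$. It shows first that no nonzero covector vanishes on $B^*$, so $B^*$ is a basis. For a fundamental cocircuit $D_b$ of $B^*$, it shows that $x=x_{D_b}$ has $x_b\ge1/2$. Thus $\ip{3e_b\pm e_j}x\ge1/2>4/m$, and $D_b(3e_b\pm e_j)=+$ by Lemma \ref{points}(2).
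\end{proof}

Put $\eps=21k/m$ and $\eta=6k\eps=126k^2/m$.

\begin{definition}
A projection $P$ of rank $k$ is \emph{adapted} to $M$ if $\|P\|\le3k$ and $\|Px-x\|\le\eps\|x\|$ for all $x\in C(M)$.
\end{definition}

By Lemma \ref{linear} and Proposition \ref{basis}, every $M$ has an adapted projection. If $M\le M'$ have rank $k$, then a projection adapted to $M'$ is adapted to $M$.

\begin{lemma}\label{compare}
Let $P$ be adapted to $M$.
\begin{enumerate}
\item If $P'$ is adapted to $M$, then $\|Py-y\|\le\eta\|y\|$ for all $y\in\im P'$.
\item If $M\le M'$ and $M'$ has rank $k$, then $\|Px-x\|\le2\eta\|x\|$ for all $x\in C(M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma \ref{onto} gives $x\in C(M)$ with $y=P'x$. Then $\|y-x\|\le\eps\|x\|$, so
$$\|Py-y\|\le\|(P-1)(y-x)\|+\|Px-x\|\le(3k+2)\eps\|x\|\le\frac{5k\eps}{1-\eps}\|y\|\le\eta\|y\|.$$
For (2), take $P'$ adapted to $M'$ and put $y=P'x$. By (1),
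$$\|Px-x\|\le\|Py-y\|+\|(P-1)(x-y)\|\le\big(\eta(1+\eps)+4k\eps\big)\|x\|\le2\eta\|x\|.\qedhere$$
\end{proof}

\section{Classification of Vector Bundles}

We now assemble the linear models into a vector bundle over $\Delta(\Gamma_h)$ and prove the main theorems.

\subsection{Recovering the Vector Bundle}\label{sec:retract}

\begin{proposition}\label{family}
There is a continuous family of $\K$-linear projections $R_\xi$ of real rank $k$, indexed by $\xi\in\Delta(\Gamma_h)$, with the following properties.
\begin{enumerate}
\item If $x\in C(\tp(\xi))$, then $\|R_\xi x-x\|\le\frac{1200k^3}m\|x\|$.
\item If $y\in\im R_\xi$, then $\tp(\xi)$ has a covector $X$ such that $X(a)=+$ for every short $a$ with $\ip ay>\frac{1600k^3}m|a|\,\|y\|$.
\end{enumerate}
The families can be chosen compatibly for all $n$.
\end{proposition}

\begin{proof}
For each $M\in\Gamma_h$ choose an adapted projection. Its conjugates under $G$ are adapted too, since $G$ preserves $C(M)$ and the norm. Let $Q_M$ be their average, which is $\K$-linear. For $\xi=\sum\lambda_iM_i$ with $M_0<\dots<M_t=\tp(\xi)$, put $Q=\sum\lambda_iQ_{M_i}$.

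The operator $Q$ is a convex combination $\sum\alpha_lP_l$ of projections adapted to $M_0$. By Lemma \ref{compare}(1), the operator
$$D=Q^2-Q=\sum_{l,l'}\alpha_l\alpha_{l'}(P_lP_{l'}-P_{l'})$$
has norm at most $3k\eta<1/20$. Define $T=(1+4D)^{1/2}$ by the binomial series. Then $T$ commutes with $Q$, and
$$T^2=(2Q-1)^2,\qquad\|T-1\|\le4\|D\|\le12k\eta,\qquad\|T^{-1}\|\le(4/5)^{-1/2}<9/8.$$
Hence $R(Q)=\frac12\big(1+T^{-1}(2Q-1)\big)$ is a projection. It depends continuously on $Q$ in the convex hull of the projections adapted to $M_0$, and it equals $Q$ when $Q$ is one of them. So its rank is $k$. Put $R_\xi=R(Q)$, which is $\K$-linear and continuous in $\xi$.

Let $x\in C(M_t)$. Lemma \ref{compare}(2) gives $\|Qx-x\|\le2\eta\|x\|$. Since $R_\xi-1=T^{-1}\big((Q-1)-\frac12(T-1)\big)$, we get
$$\|R_\xi x-x\|\le\tfrac98(2\eta+6k\eta)\|x\|\le9k\eta\|x\|,$$
which proves (1). The constant in (1) is at most $0.15$. So Lemma \ref{onto} writes each $y\in\im R_\xi$ as $R_\xi x$ with $x\in C(M_t)$, $\|x\|\le2\|y\|$ and $\|x-y\|\le\frac{1500k^3}m\|y\|$. For $a$ as in (2), we then have $\ip ax>\frac{100k^3}m|a|\,\|y\|\ge\frac2m|a|\,\|x\|$. Thus any covector that $x$ fits will do.

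Finally, regard $M$ as an element of $\Gamma_h(r,\K^{n+1})$. If $(x,x')$ fits one of its covectors, where $x'$ collects the new coordinates, then $\|x'\|\le\frac2m\|(x,x')\|$ and $x$ fits the old covector. So $P\oplus0$ is adapted whenever $P$ is. Since $R(Q\oplus0)=R(Q)\oplus0$, we may extend the choices from $n$ to $n+1$.
\end{proof}

Define $\rho=\rho_h:\Delta(\Gamma_h)\to\Gr(r,\K^n)$ by $\rho(\xi)=\im R_\xi$. This makes sense for $n=\infty$ as well.

\begin{theorem}\label{retract}
Let $\K$ be $\R$, $\C$ or $\Hq$, let $k=r\dim_\R\K$, and let $h\ge(20k)^9$. For every $n$ with $r\le n\le\infty$, the map
$$\tilde\mu_h:\Gr(r,\K^n)\to\Delta(\Gamma_h(r,\K^n))$$
has a left homotopy inverse. For finite $n$, the map $\rho$ is one.
\end{theorem}

\begin{proof}
Let $n$ be finite, let $V\in\Gr(r,\K^n)$, and put $\xi=\tilde\mu_h(V)$. Then $V\subseteq C(\mu_h(V))=C(\tp(\xi))$. By Proposition \ref{family}(1), the $\K$-linear map $(1-t)+tR_\xi$ is injective on $V$ for $0\le t\le1$. The images of $V$ under these maps give a homotopy from the identity to $\rho\circ\tilde\mu_h$.

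For $n=\infty$, it follows that the restriction of $\rho\circ\tilde\mu_h$ to each finite Grassmannian is homotopic to the inclusion. So $\rho\circ\tilde\mu_h$ induces isomorphisms on homotopy groups, and it is a homotopy equivalence.
\end{proof}

\begin{corollary}
For $h\ge(20k)^9$, two rank $r$ vector bundles over a regular cell complex are isomorphic if and only if their bundles of additive matroids of height $h$ are isomorphic. In every cohomology theory, $\tilde\mu_h^*$ is a split surjection. In particular, the integral Chern and Pontryagin classes extend to bundles of additive matroids.
\end{corollary}

The vector bundle we have built is compatible with the topological representations of the fibers. Let $\mathcal E$ be the poset of pairs $(M,X)$, with $M\in\Gamma_h$ and $X$ a nonzero covector of $M$, under the product order. Anderson and Davis \cite[Section 3.2]{AD02} showed that $\Delta(\mathcal E)\to\Delta(\Gamma_h)$ is a spherical quasifibration.

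\begin{proposition}
This quasifibration is equivalent to the sphere bundle of the pullback, along $\rho$, of the tautological vector bundle.
\end{proposition}

\begin{proof}
Extend $(M,X)\mapsto x_X$ linearly to $\Delta(\mathcal E)$. By Lemma \ref{chain}, a point over $\xi$ goes to a nonzero point of $C(\tp(\xi))$. Applying $R_\xi$ gives a nonzero vector of $\rho(\xi)$. It remains to see that this map is a homotopy equivalence over each vertex $M$, where it equals $R(Q_M)\circ g_M$.

Let $P$ be the projection of Lemma \ref{linear} for a $3$-bounded basis $B$. The estimates in Proposition \ref{family} hold along the segment from $Q_M$ to $P$, so it suffices to treat $P\circ g_M$, or equivalently the $B$-coordinates of $g_M$. By the sign condition in Lemma \ref{points}(2), the latter map is linearly homotopic in $\R^B\setminus\{0\}$ to the map induced by $X\mapsto X|_B$. This is a homotopy equivalence by Theorem \ref{trt}, since the pseudosphere arrangement of $M$ subdivides that of $B$.
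\end{proof}

\subsection{Removing the Exotic Bundles}

Theorem \ref{retract} leaves room for matroid bundles which do not come from vector bundles. We show that none of them can be refined indefinitely. In this subsection $n$ is finite, $h\ge1$ is arbitrary, and $h'\ge\max\{h,(20k)^9\}$.

\begin{lemma}\label{near}
Each $V\in\Gr(r,\K^n)$ has a neighborhood $O$ with the following property. If $h'$ is large enough and $\xi\in\Delta(\Gamma_{h'})$ satisfies $\rho_{h'}(\xi)\in O$, then $\pi(\tp(\xi))\ge\mu_h(V)$.
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_s\in V$ representing the nonzero covectors of $\mu_h(V)$. There is a $\gamma>0$ such that $\ip a{v_i}>\gamma|a|\,\|v_i\|$ whenever $a\in E_h$ and $\ip a{v_i}>0$. Every subspace close enough to $V$ contains vectors $y_i$ satisfying the same strict inequalities. This defines $O$. For large $h'$, all vectors in $E_h$ are short and the constant in Proposition \ref{family}(2) is less than $\gamma$. That proposition then gives a covector of $\pi(\tp(\xi))$ above the sign vector of each $v_i$.
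\end{proof}

\begin{theorem}\label{factor}
For all sufficiently large $h'$, the restriction map $\Delta(\Gamma_{h'})\to\Delta(\Gamma_h)$ is homotopic to the composition
$$\Delta(\Gamma_{h'})\xrightarrow{\ \rho_{h'}\ }\Gr(r,\K^n)\xrightarrow{\ \tilde\mu_h\ }\Delta(\Gamma_h).$$
\end{theorem}

\begin{proof}
Triangulate the Grassmannian so that $\mu_h$ has a constant value $\mu_h(\sigma)$ on the interior of each simplex $\sigma$. Fix $\beta>0$ so small that every point has a barycentric coordinate greater than $\beta$. For a point $W$, let $\sigma(W)$ be the simplex spanned by the vertices at which the coordinate of $W$ exceeds $\beta$, and put $g(W)=\mu_h(\sigma(W))$. Since $\sigma(W)$ is a face of $\sigma(W')$ for $W'$ near $W$, the map $g$ is continuous. Also $g\le\mu_h$.

For each simplex $\sigma$, let $K_\sigma$ be the compact set of points whose coordinates at all vertices of $\sigma$ are at least $\beta$. Then $\mu_h\ge\mu_h(\sigma)$ on $K_\sigma$. Cover $K_\sigma$ by finitely many neighborhoods from Lemma \ref{near}, centered at points of $K_\sigma$. Take $h'$ large enough for all of these neighborhoods and all $\sigma$. For $\xi\in\Delta(\Gamma_{h'})$, the point $W=\rho_{h'}(\xi)$ lies in $K_{\sigma(W)}$, so $\pi(\tp(\xi))\ge g(W)$. Thus
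$$\pi\circ\tp\ \ge\ g\circ\rho_{h'}\ \le\ \mu_h\circ\rho_{h'}$$
as maps to $\Gamma_h$. Remark \ref{order} and Theorem \ref{mccord} finish the proof.
\end{proof}

\begin{corollary}\label{classify}
Fix $\K$, $r$ and $d$. Let $n=r+d+1$ and $h\ge(20k)^9$, and let $h'$ be as in Theorem \ref{factor}. For every regular cell complex $Z$ of dimension at most $d$, the map $\tilde\mu_h$ gives a natural bijection
$$\left\{\begin{matrix}\text{isomorphism classes of rank $r$}\\ \text{$\K$-vector bundles over $Z$}\end{matrix}\right\}\ \longrightarrow\ \im\Big([Z,\Delta(\Gamma_{h'})]\to[Z,\Delta(\Gamma_h)]\Big).$$
\end{corollary}

\begin{proof}
The left side is $[Z,\Gr(r,\K^n)]$. The map takes values in the stated image because $\mu_h=\pi\circ\mu_{h'}$. It is injective by Theorem \ref{retract} and surjective by Theorem \ref{factor}.
\end{proof}

Let $\Gamma_\infty$ be the inverse limit of the finite spaces $\Gamma_h$. Its points are the compatible sequences $M=(M_h)$, which we regard as additive matroids on the whole lattice $\Z^\nu$. The maps $\mu_h$ combine to a map $\mu$ with values in $\Gamma_\infty$.

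\begin{corollary}\label{limit}
The map $\mu:\Gr(r,\K^n)\to\Gamma_\infty$ is a homotopy equivalence.
\end{corollary}

\begin{proof}
Let $M\in\Gamma_\infty$, and let $V$ be a limit point of the sequence $\rho_h(M_h)$. By Lemma \ref{near}, $M_h\ge\mu_h(V)$ for every $h$. Now any subspace $W$ with $M_h\ge\mu_h(W)$ lies in $C(M_h)$. By Proposition \ref{family}(1), such a $W$ is within distance $\delta_h$ of $\rho_h(M_h)$, where $\delta_h\to0$ is independent of $M$ and $W$. Hence $V$ is the only subspace with $M\ge\mu(V)$. Call it $\st(M)$.

On the open set $\{M':M'_h\ge M_h\}$, both $\st(M)$ and $\st(M')$ are within $\delta_h$ of $\rho_h(M'_h)$. So $\st$ is continuous. We have $\st\circ\mu=\mathrm{id}$ and $\mu\circ\st\le\mathrm{id}$, and the homotopy of Remark \ref{order} is continuous in each coordinate $\Gamma_h$.
\end{proof}

\begin{remark}
Consider the subposet of $\Gamma_h(k,\R^n)$ in which every covector is the sign vector of a real point. This is the poset of rank $k$ strong map images of the realizable oriented matroid on $E_h$, to which the conjecture of Mn\"ev and Ziegler refers. These subposets contain the images of the maps $\mu_h$ and are preserved by $\pi$. So Theorems \ref{retract} and \ref{factor} hold for them with the same proofs. In this sense their conjecture, though false in general, is true for this tower of arrangements.
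\end{remark}

\subsection{Ordinary Matroid Bundles}

The height $h'$ in Theorem \ref{factor} comes from a compactness argument and depends on $n$. For real bundles and target $\MacP(k,\infty)$, we can remove this dependence and give an explicit bound. The point is that we need not realize any fiber of the bundle.

\begin{theorem}\label{criterion}
Let $Z$ be a finite simplicial complex of dimension $d$, and let $h\ge(2^{d+1}k)^{60k^2}$. A matroid bundle $Z\to\Delta(\MacP(k,\infty))$ comes from a real vector bundle if and only if it lifts, up to homotopy, to $\Delta(\Gamma_h(k,\R^\infty))$.
\end{theorem}

\begin{proof}
A bundle which comes from a vector bundle lifts by $\tilde\mu_h$. Conversely, let $f:Z\to\Delta(\Gamma_h(k,\R^n))$ be a lift; we may take $n$ finite since $Z$ is compact. Put $M(z)=\tp(f(z))$ and $W(z)=\rho(f(z))$. We show that $\pi\circ M$ and $\mu_1\circ W$ are homotopic as maps to $\MacP(k,\infty)$. Put $s=2^{d+1}k$ and $H=s^k$, so that $m\ge s^{20k^2}$.

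\emph{Step 1: choosing auxiliary elements.} For $W\in\Gr(k,\R^n)$, let $\det_W(a_1,\dots,a_k)$ be the determinant of the forms $\ip{a_i}{\cdot}$ on $W$. We scale it so that its largest absolute value on $k$-tuples of unit vectors is $1$. If a $k$-set $B\subseteq[n]$ attains this maximum, then on $W$ every coordinate is a combination of the coordinates in $B$ with coefficients in $[-1,1]$. For a family $F$ of $j\le k$ integer vectors, let $\vol_W(F)$ be the largest value of $|\det_W|$ on a completion of $F$ by $k-j$ unit vectors. This is continuous in $W$, and $\vol_W(\emptyset)=1$.

Subdivide $Z$ so finely that, for each of the finitely many families $F$ in $E_{kH}$ of size at most $k$, the function $\vol_{W(z)}(F)$ varies by at most $(2k)^{-k}$ on the closed star of each simplex. We attach $k$ vectors from $E_{kH}$ to each simplex $\sigma$, one at a time and in order of increasing dimension. Fix a point $z_\sigma\in\sigma$, and let $W=W(z_\sigma)$, with $B$ as above. We require each new vector $q$ to satisfy
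\begin{equation}\label{generic}
\vol_W(F,q)\ge\vol_W(F)/k
\end{equation}
for every family $F$ of fewer than $k$ vectors already attached to faces of $\sigma$, including $\sigma$ itself. There are at most $H$ such families.

To find $q$, try $q=\sum_{b\in B}a_be_b$ with integers $|a_b|\le H$. Given $F$ with $\vol_W(F)>0$, take a completion attaining $\vol_W(F)$, and expand one of its unit vectors in the coordinates of $B$. This gives $b_0\in B$ and a tuple $U$ of unit vectors with $|\det_W(F,e_{b_0},U)|\ge\vol_W(F)/k$. When the other entries of $q$ are fixed, at most two values of $a_{b_0}$ make $|\det_W(F,q,U)|$ smaller than this bound. So \eqref{generic} fails for a fraction at most $2/(2H+1)$ of all choices. Hence some choice works for every $F$.

Let $F$ consist of $j\le k$ vectors attached to the members of a chain of simplices, and let $\sigma$ be the largest member that contributes to $F$. Then $\vol_{W(z)}(F)\ge(2k)^{-j}$ on the closed star of $\sigma$. This follows by induction on $j$: the last vector chosen gives the bound $2(2k)^{-j}$ at $z_\sigma$ by \eqref{generic}, and moving within the star costs at most $(2k)^{-j}$.

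Each $z\in Z$ lies in an open simplex of the barycentric subdivision, and so determines a chain of simplices. Call the vectors attached to this chain \emph{active} at $z$. There are at least $k$ of them, and any $k$ of them have $|\det_{W(z)}|\ge(2k)^{-k}$.

\emph{Step 2: comparing the active elements.} Let $M_{\rm act}(z)$ be the restriction of $M(z)$ to the active vectors, and let $W_{\rm act}(z)$ be the oriented matroid which these vectors realize on $W(z)$. We claim that $W_{\rm act}(z)\le M_{\rm act}(z)$.

Let $T$ be a maximal covector of $W_{\rm act}(z)$. The polyhedron of points $y\in W(z)$ with $T(q)\ip qy\ge1$ for all active $q$ is nonempty and contains no line. Let $y$ be one of its vertices. In the coordinates of a set $B$ as in Step 1, the active forms have coefficients of absolute value at most $kH$. Cramer's rule therefore gives $\|y\|\le k\cdot k!\,(kH)^{k-1}(2k)^k$. Every active $q$ is short and satisfies
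$$\frac{1600k^3}m|q|\,\|y\|\le\frac{1600k^4\,k!\,(kH)^k(2k)^k}m\le\frac{s^{15+3k+k^2}}m<1.$$
By Proposition \ref{family}(2), some covector of $M(z)$ agrees with $T$ on the active vectors. This proves the claim. In particular, $M_{\rm act}(z)$ has rank $k$.

\emph{Step 3: the homotopy.} Label all the attached vectors by distinct integers greater than $n$. Define $M_{\rm all}(z)$ and $W_{\rm all}(z)$ like $M_{\rm act}(z)$ and $W_{\rm act}(z)$, but keep $e_1,\dots,e_n$ as well as the active vectors. Regard omitted elements as loops. An active vector remains active at nearby points, so all of these are continuous maps $Z\to\MacP(k,\infty)$. We have
$$\pi\circ M\ \le\ M_{\rm all}\ \ge\ M_{\rm act}\ \ge\ W_{\rm act}\ \le\ W_{\rm all}\ \ge\ \mu_1\circ W.$$
The theorem follows from Remark \ref{order} and Theorem \ref{mccord}.
\end{proof}

\section{Future Directions}

We close with three problems which our methods leave open.

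\subsection{The Least Height}

We have not tried to optimize the bound $(20k)^9$. Our linear models do, however, need a height which grows with the rank.

\begin{question}
Is there a single height $h$ for which the Grassmannian is a homotopy retract of $\Delta(\Gamma_h)$ in every rank? Does $h=1$ suffice?
\end{question}

\subsection{The Amount of Refinement}

Theorem \ref{criterion} passes from one choice of elements to another by turning elements into loops. At height $h>1$ this is in general not a weak map, because it changes the signs of sums. This is why Theorem \ref{factor} has no explicit bound.

\begin{question}
Over complexes of a fixed dimension, can the height $h'$ in Theorem \ref{factor} be bounded independently of $n$? Is the space $\Delta(\Gamma_h(r,\K^\infty))$ itself a classifying space for some finite $h$?
\end{question}

\subsection{Phased Matroids}

Our complex objects are oriented matroids with a symmetry, and Lemma \ref{onto} relies on their topological representations. The phased matroids of \cite{ADel,AD19,AG} record only the arguments of complex Pl\"ucker coordinates, and we know no substitute for that lemma in their setting.

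\begin{question}
Do all Chern classes extend to bundles of phased matroids?
\end{question}

\end{document}
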